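\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{Power series and Galois groups of large simple fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Chara}{\operatorname{Char}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\pac}{\mathrm{PAC}}
\newcommand{\sop}{\mathrm{SOP}_3}
\newcommand{\nsop}{\mathrm{NSOP}_3}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\veno}{\medskip\noindent}

\begin{document}

\begin{abstract}
Let $K$ be a large field with simple first order theory.
Pillay and Walsberg proved that $K$ has the same absolute Galois group as some bounded $\pac$ field.
We give a short proof which uses no forking, no generic types, and no \'etale morphisms.
Boundedness and projectivity each come from one explicit configuration of power series, verified by Hensel's lemma.
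The argument for projectivity applies to all large $\nsop$ fields.
We also show that such fields have trivial Brauer group, whether or not they are perfect.
\end{abstract}

\maketitle

\section{Introduction}
In this paper $K$ always denotes a field.
Following Pop~\cite{Pop96}, we call $K$ \textbf{large} if every $K$-curve which has a smooth $K$-point has infinitely many $K$-points.
We call $K$ \textbf{bounded} if a separable closure of $K$ contains only finitely many extensions of $K$ of each finite degree, and $\pac$ if every geometrically integral $K$-variety has a $K$-point.
A field is \textbf{simple} if its first order theory is simple.
Infinite simple fields are conjectured to be bounded and $\pac$.
For large fields, Pillay and Walsberg showed that the absolute Galois group is as this conjecture predicts.
Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[\cite{PW}]
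\label{thm:main}
Let $K$ be a large simple field.
Then the absolute Galois group of $K$ is isomorphic, as a profinite group, to that of a bounded $\pac$ field $L$ with $\Chara(L)=\Chara(K)$.
\end{theorem}

As in \cite{PW}, a realization theorem of Lubotzky and van den Dries reduces this to two statements about the Galois group.

\begin{theorem}
\label{thm:bounded}
Every large simple field is bounded.
\end{theorem}

We prove the second statement under the hypothesis $\nsop$, which is weaker than simplicity and is recalled in Section~\ref{section:simple}.
A profinite group $G$ is \textbf{projective} if every continuous epimorphism from a profinite group onto $G$ splits.

\begin{theorem}
\label{thm:projective}
Every large $\nsop$ field, and so every large simple field, has projective absolute Galois group.
\end{theorem}

It is shown in \cite{PW} that perfect large simple fields have trivial Brauer group, and the imperfect case is left open there.
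Our method settles it.
This is not needed for Theorem~\ref{thm:main}, so we postpone it to the last section.

\begin{theorem}
\label{thm:brauer}
Every large $\nsop$ field has trivial Brauer group.
\end{theorem}

Let us describe the earlier proofs.
Boundedness is proved in \cite{PW} in two steps.
First, a Jacobian computation with symmetric polynomials shows that the polynomials defining a given separable extension form an open set in the \'etale open topology of \cite{JTWY}.
Second, the theory of $f$-generics in simple groups and fields shows that there can be only finitely many such sets in each degree.
Kaplan, Matthews, and Walsberg~\cite{KMW}, following work of Fornasiero, Kaplan, and Matthews~\cite{FKM}, recently simplified the second step and extended it to rosy fields.
They build a tree of affine images of open sets by induction, using a transitivity property of the affine group acting on the \'etale open topology.
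They quote the first step from \cite{PW}, and they do not treat projectivity.
The only proof of projectivity that we know is the one in \cite{PW}.
It first shows that groups of powers have finite index in $K^*$, and then applies a theorem of Pillay, Scanlon, and Wagner~\cite{PSW} on sums of cosets, which rests on generic types and the independence theorem.

\veno
We replace all of this by two computations in $K((t))$, which embeds in an elementary extension of $K$ when $K$ is large.
If $a_0,a_1,\ldots$ are the coefficient vectors of polynomials defining non-isomorphic separable extensions of the same degree, then the series $\sum_j t^j a_{\eta(j)}$, for $\eta\in\omega^\omega$, realize the branches of a tree.
If the equation $c_0X^n+c_1Y^n+c_2Z^n=0$ has no solution in $K^*$, then the triples $t^{ni}(c_0,c_1,c_2)$ form an infinite chain for a definable relation without $3$-cycles.
The two arguments are independent of each other.
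Beyond Hensel's lemma, we quote only two basic facts on large fields, textbook Galois cohomology, and the theorem of Lubotzky and van den Dries.

\veno
Several ingredients are borrowed.
The equivalence relation in Section~\ref{section:bounded} is that of \cite{PW}, and our tree consists of affine images of its classes, as in \cite{KMW}.
What we add is a closed formula for the tree, which makes both the topology and the Jacobian computation unnecessary.
The relation in Proposition~\ref{prop:fermat} is a three-coordinate version of the relation ``$y-x$ is a nonzero fourth power'', which Johnson and Ye~\cite[Theorem 7.1]{JY} used to find $\sop$ in certain fields where $x^4+y^4+1=0$ has no solution.
Powers of a small element are used to produce chains in Dittmann's appendix to \cite{PW}.
Finally, the passage from norms to projectivity is classical.
It was used in this context in \cite{PSW}, and for imperfect fields in an argument of Dittmann given in \cite{PW}.

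\section{Large fields and power series}
We regard fields as structures in the language of rings, and definable sets may involve parameters.
We write $K^*$ for the multiplicative group of $K$.
Fact~\ref{fact:pop} is due to Pop~\cite[\S 1]{Pop96}; see also \cite[\S 2]{Pop14}.
Its first part is one of the usual definitions of largeness.

\begin{fact}
\label{fact:pop}
A field $K$ is large if and only if it is existentially closed in $K((t))$.
Finite extensions of large fields are large.
\end{fact}

So if $K$ is large, then the elementary diagram of $K$ is consistent with the quantifier-free diagram of $K((t))$.
This gives a field $M$ with
\begin{equation}
\label{eq:M}
K\subseteq K((t))\subseteq M \qquad\text{and}\qquad K\preceq M.
\end{equation}
Whenever $K$ is large, $M$ denotes such a field.

\veno
We use Hensel's lemma in the following form.
If $F$ is a field, $g\in F[[t]][X]$ is monic, and $\alpha\in F$ is a simple root of $g$ modulo $t$, then $g$ has a root in $\alpha+tF[[t]]$.

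\section{Simple theories and $\sop$}
\label{section:simple}
A complete theory has the \textbf{tree property} if in some model there are sets $D_\sigma$, indexed by the nonempty finite sequences $\sigma$ of natural numbers and defined by instances of a single formula, such that:
\begin{enumerate}
\item for each $\sigma\in\omega^{<\omega}$ the sets $D_{\sigma^\frown i}$, $i<\omega$, are pairwise disjoint, and
\item for each $\eta\in\omega^\omega$ the sets $D_{\eta|k}$, $k\ge1$, have the finite intersection property.
\end{enumerate}
A theory is \textbf{simple} if it does not have the tree property; see \cite{Cas}.

\veno
Let $R$ be a binary relation.
A \textbf{chain} is a linearly indexed family $(e_i)$ such that $R(e_i,e_j)$ holds whenever $i<j$.
A \textbf{$3$-cycle} is a triple $x,y,z$ satisfying $R(x,y)\wedge R(y,z)\wedge R(z,x)$.
A complete theory has $\sop$ if some model defines a binary relation on tuples which has an infinite chain and no $3$-cycle.
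Otherwise it is $\nsop$.
This property passes to interpretable structures, so finite extensions of $\nsop$ fields are $\nsop$.
Lemma~\ref{lem:sop} is due to Shelah~\cite[Claim 2.7]{She}; we include the proof since it is short.

\begin{lemma}
\label{lem:sop}
Simple theories are $\nsop$.
\end{lemma}

\begin{proof}
Suppose that $R$ witnesses $\sop$.
By compactness we may assume that $R$ has a chain $(e_q)_{q\in\Qq}$.
For rationals $q<r$ let $D[q,r]$ be the set defined by $R(e_q,x)\wedge R(x,e_r)$.
It contains $e_s$ for all $q<s<r$.
Disjoint intervals give disjoint sets, because if $r<q'$ and $x\in D[q,r]\cap D[q',r']$ then $x,e_r,e_{q'}$ is a $3$-cycle.
Choose nondegenerate closed rational intervals $I_\sigma$ so that the $I_{\sigma^\frown i}$ are pairwise disjoint subintervals of $I_\sigma$.
Then the sets $D[q,r]$ attached to the $I_\sigma$ witness the tree property.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounded}}
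\label{section:bounded}
Fix $n\ge1$.
For a field $F$ and $a\in F^n$, let $p_a\in F[X]$ be the monic polynomial of degree $n$ whose lower coefficients are given by $a$.
For $a,b\in F^n$ write $a\approx b$ if $F[X]/(p_a)$ and $F[X]/(p_b)$ are isomorphic $F$-algebras.
If this holds over $F$, then it holds over every extension of $F$.
It is equivalent to the existence of $\beta\in F[X]/(p_a)$ such that $p_b(\beta)=0$ and $1,\beta,\ldots,\beta^{n-1}$ is a basis.
Writing $\beta$ in coordinates, we see that one formula defines the equivalence relation $\approx$ in all fields.

\begin{lemma}
\label{lem:hensel}
Let $a\in K^n$ be such that $p_a$ is separable and irreducible, and let $b\in a+tK[[t]]^n$.
Then $a\approx b$ over $K((t))$.
\end{lemma}

\begin{proof}
Let $E=K(\alpha)$, where $\alpha$ is a root of $p_a$.
Then $1,\alpha,\ldots,\alpha^{n-1}$ is a basis of $E[[t]]$ over $K[[t]]$, and of $E((t))$ over $K((t))$.
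By Hensel's lemma $p_b$ has a root $\beta\in\alpha+tE[[t]]$.
The matrix expressing $1,\beta,\ldots,\beta^{n-1}$ in this basis is the identity modulo $t$, so it is invertible.
Hence $K((t))[X]/(p_a)$ and $K((t))[X]/(p_b)$ are both isomorphic to $E((t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Suppose that $K$ is large and has infinitely many separable extensions of degree $n$ inside a separable closure.
Each has a primitive element and at most $n$ conjugates.
So there are pairwise inequivalent $a_0,a_1,\ldots\in K^n$ such that every $p_{a_i}$ is separable and irreducible.
Take $M$ as in \eqref{eq:M} and let $C_i\subseteq M^n$ be the $\approx$-class of $a_i$ in $M$.
The $C_i$ are pairwise disjoint since $K\preceq M$, and by Lemma~\ref{lem:hensel} we have
\begin{equation}
\label{eq:ball}
a_i+tK[[t]]^n\subseteq C_i.
\end{equation}
For $\sigma=(i_0,\ldots,i_k)$ set
\[
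D_\sigma=a_{i_0}+ta_{i_1}+\cdots+t^{k-1}a_{i_{k-1}}+t^kC_{i_k}\subseteq M^n.
\]
Each $D_\sigma$ is defined by an instance of the formula $\varphi(x;u,s,y)$ given by $\exists z\,(z\approx y\wedge x=u+sz)$.
For fixed $\sigma$, the sets $D_{\sigma^\frown i}$ are the images of the $C_i$ under one affine bijection of $M^n$, so they are pairwise disjoint.
Given $\eta\in\omega^\omega$, let
\[
x=\sum_{j\ge0}t^ja_{\eta(j)}\in K[[t]]^n\subseteq M^n.
\]
For each $k\ge0$ the series $\sum_{j\ge k}t^{j-k}a_{\eta(j)}$ lies in $C_{\eta(k)}$ by \eqref{eq:ball}, and so $x\in D_{(\eta(0),\ldots,\eta(k))}$.
Thus the theory of $K$ has the tree property.
\end{proof}

\section{Proof of Theorems~\ref{thm:projective} and~\ref{thm:main}}

\subsection{Diagonal curves}
Proposition~\ref{prop:fermat} takes the place of the theorem on sums of cosets from \cite{PSW}.

\begin{proposition}
\label{prop:fermat}
Let $K$ be large and $\nsop$, let $n\ge1$ be invertible in $K$, and let $c_0,c_1,c_2\in K^*$.
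Then $c_0X^n+c_1Y^n+c_2Z^n=0$ has a solution with $X,Y,Z\in K^*$.
\end{proposition}

\begin{proof}
Suppose not.
Take $M$ as in \eqref{eq:M} and let $P$ be the group of $n$th powers in $M^*$.
Then $0\notin c_0P+c_1P+c_2P$ since $K\preceq M$, and $1+tK[[t]]\subseteq P$ by Hensel's lemma.
For $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1,y_2)$ in $M^3$, let $R(x,y)$ hold when
\[
x_0-y_1\in c_0P,\qquad x_1-y_2\in c_1P,\qquad\text{and}\qquad x_2-y_0\in c_2P.
\]
There is no $3$-cycle, since a $3$-cycle $x,y,z$ would give
\[
0=(x_0-y_1)+(y_1-z_2)+(z_2-x_0)\in c_0P+c_1P+c_2P.
\]
On the other hand, for $i<j$ and $r,s\in\{0,1,2\}$ we have
\[
c_rt^{ni}-c_st^{nj}\in c_rt^{ni}(1+tK[[t]])\subseteq c_rP.
\]
So the triples $t^{ni}(c_0,c_1,c_2)$, $i<\omega$, form a chain.
Hence $K$ has $\sop$, a contradiction.
\end{proof}

\subsection{Norms and projectivity}
What remains is standard algebra.
We write $\br F$ for the Brauer group of a field $F$.
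For parts (1) and (2) of Fact~\ref{fact:coho} see \cite[Chapter 4]{GS}.
In part (3), the hypothesis gives cohomological dimension $\le1$ by \cite[II.2.2 Proposition 3 and II.2.3 Proposition 4]{Ser}, and this is equivalent to projectivity by \cite{Gru}.

\begin{fact}
\label{fact:coho}
Let $F$ be a field.
\begin{enumerate}
\item Every class in $\br F$ is split by a finite Galois extension. If $E/F$ is finite and separable, then $[E:F]$ annihilates the kernel of $\br F\to\br E$.
\item If $E/F$ is cyclic, then this kernel is isomorphic to $F^*/N_{E/F}(E^*)$.
\item Suppose that for each prime $\ell\ne\Chara(F)$, no finite separable extension of $F$ has a Brauer class of order $\ell$. Then the absolute Galois group of $F$ is projective.
\end{enumerate}
\end{fact}

\begin{lemma}
\label{lem:sylow}
Let $\ell$ be a prime.
Suppose that $N_{E/F}$ is surjective whenever $F$ is a finite separable extension of $K$ containing all $\ell$th roots of unity and $E/F$ is cyclic of degree $\ell$.
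Then no finite separable extension of $K$ has a Brauer class of order $\ell$.
\end{lemma}

\begin{proof}
The hypothesis passes to finite separable extensions, so it is enough to treat $K$ itself.
Let $\gamma\in\br K$ satisfy $\ell\gamma=0$.
Choose a finite Galois extension $E/K$ which splits $\gamma$ and contains all $\ell$th roots of unity, and let $F_0$ be the fixed field of a Sylow $\ell$-subgroup of its Galois group.
The $\ell$th roots of unity lie in $F_0$, since the degree of the extension they generate over $F_0$ is a power of $\ell$ and is less than $\ell$.
There is a tower $F_0\subseteq F_1\subseteq\cdots\subseteq F_m=E$ of cyclic extensions of degree $\ell$.
By the hypothesis and Fact~\ref{fact:coho}(2), each map $\br F_i\to\br F_{i+1}$ is injective, so $F_0$ splits $\gamma$.
As $[F_0:K]$ is prime to $\ell$, Fact~\ref{fact:coho}(1) gives $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
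Let $K$ be large and $\nsop$.
By Fact~\ref{fact:coho}(3) it suffices to check the hypothesis of Lemma~\ref{lem:sylow} for each prime $\ell\ne\Chara(K)$.
Let $E/F$ be as in that lemma and let $c\in F^*$.
By Kummer theory $E=F(\theta)$ with $\theta^\ell=a\in F^*$.
The field $F$ is large and $\nsop$, so Proposition~\ref{prop:fermat} gives $x,y,z\in F^*$ with $x^\ell-ay^\ell=cz^\ell$.
Then $c$ is the norm of $(x-y\theta)/z$.
The claim about simple fields follows from Lemma~\ref{lem:sop}.
\end{proof}

Fact~\ref{fact:lvdd} is the theorem of Lubotzky and van den Dries; see \cite[Corollary 23.1.2]{FJ}.

\begin{fact}
\label{fact:lvdd}
Given a projective profinite group $G$, every field has a $\pac$ extension whose absolute Galois group is isomorphic to $G$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:projective} and Fact~\ref{fact:lvdd}, some $\pac$ extension $L$ of $K$ has the same absolute Galois group as $K$.
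By Theorem~\ref{thm:bounded} this group has only finitely many open subgroups of each index, so $L$ is bounded.
\end{proof}

\section{An additional result: the Brauer group}
We finish by proving Theorem~\ref{thm:brauer}.
The only missing ingredient is the case of Artin-Schreier extensions, for which we vary the proof of Proposition~\ref{prop:fermat}.

\begin{proposition}
\label{prop:AS}
Let $K$ be large and $\nsop$ of characteristic $p>0$, and let $E/K$ be cyclic of degree $p$.
Then $N_{E/K}$ is surjective.
\end{proposition}

\begin{proof}
Write $E=K(\theta)$ with $\theta^p-\theta=a\in K^*$, and take $M$ as in \eqref{eq:M}.
Then $M(\theta)/M$ also has degree $p$.
Let $H\subseteq M^*$ be its group of nonzero norms and let $W=\{z^p-z:z\in M\}$.
Both are definable, and $H\cap K=N_{E/K}(E^*)$ since $K\preceq M$.
The group $H$ contains every nonzero $p$th power, in particular $-1$.
The norm of $\theta+z$ is $a+z^p-z$ for $z\in M$, so $a+W\subseteq H$.
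By Hensel's lemma $tK[[t]]\subseteq W$.
Therefore $H$ contains $a+tK[[t]]$, and hence also $1+tK[[t]]$.

\veno
Suppose that $c\in K^*$ is not in $H$.
For $x,y\in M^3$ let $R(x,y)$ hold when $x_0\ne y_1$ and
\[
\frac{ax_0}{x_0-y_1}\in a+W,\qquad x_1-y_2\in cH,\qquad y_0-x_2\in H,\qquad \frac{ay_0}{y_0-x_2}\in W.
\]
Suppose that $x,y,z$ is a $3$-cycle.
Put $u=x_0$, $v=y_1$, $w=z_2$, and consider the identity
\[
\frac{au}{u-v}-\frac{au}{u-w}=\frac{au}{u-v}\cdot\frac{v-w}{u-w}.
\]
The left side lies in $(a+W)-W=a+W\subseteq H$.
On the right side we have $au/(u-v)\in H$, $v-w\in cH$, and $u-w\in H$, so the right side lies in $cH$.
This is impossible, so $R$ has no $3$-cycle.

\veno
Now let $e_i=t^{pi}(1,c,1)$.
Fix $i<j$ and put $s=t^{p(j-i)}$.
For $x=e_i$ and $y=e_j$, the four expressions in the definition of $R$ are
\[
\frac{a}{1-cs},\qquad ct^{pi}(1-s/c),\qquad -t^{pi}(1-s),\qquad \frac{as}{s-1}.
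\]
By the first paragraph these lie in $a+W$, $cH$, $H$, and $W$, respectively.
So the $e_i$ form a chain and $K$ has $\sop$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
Let $K$ be large and $\nsop$.
The hypothesis of Lemma~\ref{lem:sylow} holds for $\ell\ne\Chara(K)$ by the proof of Theorem~\ref{thm:projective}.
It holds for $\ell=\Chara(K)$ by Proposition~\ref{prop:AS}, applied to the finite separable extensions of $K$.
So the torsion group $\br K$ has no element of prime order, and is therefore trivial.
\end{proof}

\end{document}
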